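\documentclass[11pt]{amsart}
\usepackage[left=1.4in,right=1.4in,top=1.15in,bottom=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\wcol}{\operatorname{wcol}}

\title{A short proof that height and tree-width bound dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joret, Micek, Milans, Trotter, Walczak and Wang bounded the dimension of a
finite poset by a function of its height $h$ and the tree-width $t$ of its
cover graph. We give a short, self-contained proof that builds the linear
extensions directly. The same construction lowers the upper bound for fixed $t$
from $2^{O(h^t)}$ to $2^{O(h^{\lfloor t/2\rfloor}\log h)}$.
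\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the connection between the dimension of a finite poset and
the tree-width of its cover graph. Our aim is a simple proof of the theorem of
Joret, Micek, Milans, Trotter, Walczak and Wang~\cite{JMMTWW}, in the following
form.

\begin{theorem}\label{thm:main}
Let\/ $t$ and\/ $h$ be positive integers. Among the posets of height at most\/
$h$ whose cover graphs have tree-width at most\/ $t$, the dimension attains a
finite maximum\/ $d(t,h)$. Moreover, $d(1,h)\le4$, and\/ $d(t,h)\le 2^{t^h}$
when\/ $t\ge2$.
\end{theorem}

These estimates imply the bound $d(t,h)\le 6\cdot2^{8t^{4h-2}}$ stated
in~\cite{JMMTWW}, for all $t$ and $h$. The proof uses nothing about dimension
beyond its definition.

Sections~\ref{sec:posets} and~\ref{sec:graphs} fix terminology for posets and
for graphs. Section~\ref{sec:background} reviews the earlier proofs and says what
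we take from them. The whole proof of Theorem~\ref{thm:main} is in
Section~\ref{sec:proof}. In Section~\ref{sec:sharper}, which is not needed for
that proof, we obtain better bounds from the same construction, and
Section~\ref{sec:questions} raises two questions.

\section{Posets and Dimension}\label{sec:posets}

All posets are finite. The \textit{height} of a poset $P$ is the maximum number
of points in a chain. A point $y$ \textit{covers} a point $x$ if $x<y$ and no
point lies strictly between them, and such pairs $xy$ are the edges of the
\textit{cover graph} of $P$. Whenever $x\le y$, there is a \textit{covering
chain} from $x$ to $y$, that is, a sequence $x=x_0<x_1<\dots<x_k=y$ in which each
point after the first covers its predecessor. This is a path in the cover graph,
and $k\le h-1$ if $P$ has height at most $h$. A set $Q$ of points is
\textit{convex} if $x\le z\le y$ and $x,y\in Q$ imply $z\in Q$. Equivalently,
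$Q$ contains all covering chains between its points.

A \textit{linear extension} of $P$ is a linear order on its points that contains
the order of $P$. It \textit{reverses} an ordered pair $(x,y)$ of incomparable
points if it puts $x$ above $y$. The \textit{dimension} $\dim(P)$, introduced by
Dushnik and Miller~\cite{DM}, is the least size of a non-empty family of linear
extensions in which every such pair is reversed at least once.

\section{Graphs and Tree-Width}\label{sec:graphs}

A graph $G$ has \textit{tree-width} at most $t$ if its vertices $x$ can be
assigned non-empty subtrees $T(x)$ of some tree $T$ so that adjacent vertices get
intersecting subtrees and no node of $T$ lies in the subtrees of more than $t+1$
vertices. The graphs of tree-width at most $1$ are the forests. We call a set of
vertices \textit{connected} if it induces a connected subgraph.

Let $\prec$ be a linear order on the vertices of $G$. The words \textit{earlier}
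and \textit{later} always refer to this order. For a vertex $v$, let $C(v)$ be
the largest connected set whose earliest vertex is $v$. In other words, $C(v)$ is
the component of $v$ after all earlier vertices are deleted. Let $N(v)$ be the
set of vertices outside $C(v)$ that have a neighbor in $C(v)$. By the maximality
of $C(v)$, all vertices of $N(v)$ are earlier than $v$.

\section{Background and Motivation}\label{sec:background}

Trotter and Moore~\cite{TM} showed that a poset whose cover graph is a forest has
dimension at most $3$. Dimension is still bounded for tree-width
$2$~\cite{JMTWW,Seweryn}, but Kelly's examples~\cite{Kelly} have tree-width at
most $3$ and unbounded dimension, so height must enter from that point on. The
theorem of~\cite{JMMTWW} followed the analogous result of Streib and
Trotter~\cite{ST} for planar cover graphs. It was then extended to cover graphs
excluding a minor or a topological minor~\cite{Walczak,MW}, and to classes of
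bounded expansion~\cite{JMW}.

The simplest earlier proof we know is due to Joret, Micek, Ossona de Mendez and
Wiechert~\cite{JMOW}. They show that a poset of height at most $h$ with cover
graph $G$ has dimension at most $4^{\wcol_{3h-3}(G)}$, where $\wcol_k$ is the
weak $k$-coloring number of Kierstead and Yang~\cite{KY}. Grohe, Kreutzer,
Rabinovich, Siebertz and Stavropoulos~\cite{GKRSS} proved that
$\wcol_k(G)\le\binom{k+t}{t}$ when $G$ has tree-width at most $t$. This gives the
upper bound in the following theorem, and a construction in~\cite{JMOW} gives the
lower bound.

\begin{theorem}[\cite{JMOW}]\label{thm:JMOW}
For fixed\/ $t\ge3$, we have
\[
2^{\Omega(h^{\lfloor(t-1)/2\rfloor})}\le d(t,h)\le 4^{\binom{3h-3+t}{t}}.
\]
\end{theorem}

Both~\cite{JMMTWW} and~\cite{JMOW} argue indirectly. They attach a signature to
each incomparable pair, invoke the characterization of simultaneously reversible
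pairs by alternating cycles, and show that no such cycle has constant signature.
In~\cite{JMMTWW}, this takes two colorings and six positional cases.
In~\cite{JMOW}, the signature is a triple of nested sets of colors. One makes an
extremal choice of covering chains along the cycle, and in each of two cases
joins three paths to contradict that choice.

We dispense with the signatures and the alternating cycles, and build the linear
extensions by a recursion with two moves. A disconnected set is split, and its
parts are stacked in both orders. In a connected set, we take the earliest point
and either send everything above it to the top or send everything below it to the
bottom. Each move is a standard operation in dimension theory. What appears to be
new is that the color of the earliest point is enough to decide between top and
bottom.

The supporting notions are borrowed. Lemma~\ref{lem:order} is the familiar
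description of tree-width by elimination orders (see~\cite{GKRSS}). Our sets
$W_k(v)$, their count and the greedy coloring correspond to the relation
$\rhd_k$, its count and the first coloring in~\cite{JMMTWW}. Our sets $U(x)$ and
$D(y)$ are the weakly reachable upsets and downsets of~\cite{JMOW}. We also
emphasize that the argument of~\cite{JMOW} applies to all classes of bounded
expansion, while ours is specific to tree-width.

\section{Proof of the Main Theorem}\label{sec:proof}

Fix a poset $P$ of height at most $h$, with ground set $X$, whose cover graph $G$
has tree-width at most $t$. The symbols $<$ and $\le$ between points refer to
$P$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:order}
There is a linear order\/ $\prec$ on\/ $X$ with\/ $|N(v)|\le t$ for all\/
$v\in X$.
\end{lemma}

\begin{proof}
Take subtrees $T(x)$ of a tree $T$ as in the definition of tree-width. Root $T$,
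let $r(x)$ be the node of least depth in $T(x)$, and order $X$ by non-decreasing
depth of $r(x)$. Since $C(v)$ is connected, the trees $T(x)$ with $x\in C(v)$
unite to a subtree, and its node of least depth is $r(v)$. For $w\in N(v)$, the
tree $T(w)$ meets this subtree and has a node no deeper than $r(v)$, so it
contains $r(v)$. At most $t$ points $w\ne v$ have this property.
\end{proof}

Fix such an order. For $k\ge0$, let $W_k(v)$ be the set of points $z\preceq v$
for which $C(z)$ contains a path with at most $k$ edges from a point of $C(v)$ to
$z$. Note that $v\in W_k(v)$.

\begin{lemma}\label{lem:count}
For all\/ $v\in X$, we have\/ $|W_k(v)|\le1+t+\dots+t^k$.
\end{lemma}

\begin{proof}
Clearly $W_0(v)=\{v\}$. Let $k\ge1$ and $z\in W_k(v)-\{v\}$. A path witnessing
this starts in $C(v)$ and ends outside it, so after at least one edge it visits a
point $w\in N(v)$. We have $z\preceq w$ because $w\in C(z)$, and the rest of the
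path shows that $z\in W_{k-1}(w)$. Hence
\begin{equation}\label{eq:W}
W_k(v)\subseteq\{v\}\cup\bigcup_{w\in N(v)}W_{k-1}(w),
\end{equation}
and the bound follows by induction on $k$.
\end{proof}

\subsection{Building the Linear Extensions}

Let $U(x)$ be the set of points $z\ge x$ for which $C(z)$ contains a covering
chain from $x$ to $z$. Dually, let $D(y)$ be the set of points $z\le y$ for which
$C(z)$ contains a covering chain from $z$ to $y$. For an incomparable pair
$(x,y)$, set
\[
A(x,y)=\{z\in U(x):y\in C(z)\},\qquad B(x,y)=\{z\in D(y):x\in C(z)\}.
\]
These sets are disjoint, since a common point $z$ would give $x\le z\le y$. Say
that a set $S\subseteq X$ \textit{serves} $(x,y)$ if it contains $A(x,y)$ and is
disjoint from $B(x,y)$. The next lemma holds for every choice of the order
$\prec$.

\begin{lemma}\label{lem:two}
For every\/ $S\subseteq X$, there are two linear extensions of\/ $P$ such that
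each pair served by\/ $S$ is reversed in at least one of them.
\end{lemma}

\begin{proof}
For each convex set $Q\subseteq X$, we find two linear extensions of $Q$ that
together reverse all served pairs lying in $Q$. We use induction on $|Q|$,
starting from the empty set.

If $Q$ is not connected, split it into non-empty parts $Q_1$ and $Q_2$ with no
edge between them. A covering chain between points of $Q$ stays in one part. So
both parts are convex, and no point of $Q_1$ is comparable to a point of $Q_2$.
Put the first extension of $Q_1$ below the first extension of $Q_2$, and put the
second extension of $Q_1$ above the second extension of $Q_2$. This takes care of
the served pairs within a part and of all pairs between the parts.

If $Q$ is connected, let $z$ be its earliest point, so that $Q\subseteq C(z)$.
Suppose that $z\in S$, and let $R=\{w\in Q:w\ge z\}$. The set $Q-R$ is convex,
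and none of its points is above a point of $R$. Put any linear extension of $R$
on top of each of the two extensions of $Q-R$. Now let $(x,y)$ be a served pair
in $Q$. Then $y\notin R$, for otherwise $Q$ would contain a covering chain from
$z$ to $y$, giving $z\in B(x,y)\cap S$. Thus the pair is reversed by construction
if $x\in R$, and by induction if $x\notin R$.

When $z\notin S$, we proceed dually and put $R=\{w\in Q:w\le z\}$ at the bottom.
A served pair $(x,y)$ in $Q$ has $x\notin R$, for otherwise $z\in A(x,y)-S$. So
it is reversed by construction if $y\in R$, and by induction if $y\notin R$.
\end{proof}

\subsection{Serving All Incomparable Pairs}

Let $c=\max_{v\in X}|W_{h-1}(v)|$. Color the points from earliest to latest,
giving each $v$ a color $\phi(v)\in\{1,\dots,c\}$ that does not appear on
$W_{h-1}(v)-\{v\}$.

\begin{lemma}\label{lem:colors}
For each incomparable pair\/ $(x,y)$, no color appears on both\/ $A(x,y)$ and\/
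$B(x,y)$.
\end{lemma}

\begin{proof}
Let $a\in A(x,y)$ and $b\in B(x,y)$. By duality, we may assume $a\prec b$. The
set $C(a)$ contains a covering chain from $x$ to $a$, which has at most $h-1$
edges, and $x\in C(b)$. Therefore $a\in W_{h-1}(b)$, and $\phi(a)\ne\phi(b)$.
\end{proof}

It follows that $(x,y)$ is served by the union of the color classes that meet
$A(x,y)$. Applying Lemma~\ref{lem:two} to each of the at most $2^c$ unions of
color classes, we get
\begin{equation}\label{eq:dim}
\dim(P)\le2^{c+1}.
\end{equation}
By Lemma~\ref{lem:count}, $c\le1+t+\dots+t^{h-1}$. So $d(t,h)$ is finite, and for
$t\ge2$ we have $c+1\le t^h$ and $d(t,h)\le2^{t^h}$.

It remains to remove the dependence on $h$ when $t=1$. Here $G$ is a forest. Root
its components and let $\prec$ order $X$ by non-decreasing depth, so that $C(v)$
consists of $v$ and its descendants. If there were points $a\in A(x,y)$ and
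$b\in B(x,y)$, say with $a\prec b$, then a covering chain from $x\in C(b)$ to
$a\notin C(b)$ would pass through $b$, giving $x\le b\le y$. Hence one of
$A(x,y)$ and $B(x,y)$ is empty. Every incomparable pair is thus served by
$\emptyset$ or by $X$, and Lemma~\ref{lem:two} gives $\dim(P)\le4$.
Theorem~\ref{thm:main} is proved.\qed

\section{Sharper Bounds}\label{sec:sharper}

Lemma~\ref{lem:two} accepts any set $S$, and we can serve all pairs more
economically than with unions of color classes.

\begin{theorem}\label{thm:sharper}
Let\/ $s=\lfloor t/2\rfloor$, $p=\binom{h-1+t}{t}$ and\/ $m=\binom{h-1+s}{s}$.
Then
\[
d(t,h)\le2^{p+1}\qquad\text{and}\qquad d(t,h)\le2(p+1)^{2m}.
\]
In particular, $d(t,h)\le2^{O(h^{\lfloor t/2\rfloor}\log h)}$ for fixed\/ $t$.
\end{theorem}

Keep the order from Lemma~\ref{lem:order} and the coloring $\phi$. Draw an arc
$v\to w$ whenever $w\in N(v)$. In this case $w\prec v$ and $C(v)\subseteq C(w)$.
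Call a set $Y\subseteq X$ \textit{$k$-accessible from} $v\in Y$ if each of its
points is reached from $v$ by a directed path in $Y$ with at most $k$ arcs. The
following lemma is a variant of the binomial count in~\cite{GKRSS}.

\begin{lemma}\label{lem:binomial}
Let\/ $j,k\ge0$. If\/ $Y$ is\/ $k$-accessible from\/ $v$, then at most\/
$\binom{k+j}{j}$ points\/ $z\in Y$ satisfy\/ $|N(z)\cap Y|\le j$.
\end{lemma}

\begin{proof}
All sets $C(z)$ with $z\in Y$ contain $v$, so $C(u')\subseteq C(u)$ for
$u\preceq u'$ in $Y$. Consequently, for points of $Y$,
\begin{equation}\label{eq:shortcut}
\text{if $z\prec u\preceq u'$ and $u'\to z$, then $u\to z$.}
\end{equation}
We use induction on $k+j$. The case $Y=\{v\}$ is trivial. Otherwise $k\ge1$, and
we let $w$ be the earliest point of $N(v)\cap Y$. Split $Y$ into
$Y_1=\{z\in Y:w\prec z\}$ and $Y_2=\{z\in Y:z\preceq w\}$.

The set $Y_1$ is $k$-accessible from $v$, and each of its points has an arc to
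$w\notin Y_1$ by~\eqref{eq:shortcut}. So $Y_1$ contributes at most
$\binom{k+j-1}{j-1}$ points, and none if $j=0$.

The set $Y_2$ is $(k-1)$-accessible from $w$. Indeed, a directed path in $Y$ from
$v$ to a point earlier than $w$ has an arc $u'\to z$ with $z\prec w\preceq u'$.
This is not its first arc, by the choice of $w$. By~\eqref{eq:shortcut}, we can
replace the part of the path up to $z$ by the single arc $w\to z$. Hence $Y_2$
contributes at most $\binom{k-1+j}{j}$ points. Pascal's identity finishes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharper}]
By~\eqref{eq:W}, every point of $W_{h-1}(v)$ is reached from $v$ with at most
$h-1$ arcs. Lemma~\ref{lem:binomial}, applied with $j=t$ to the set of all points
so reached, gives $c\le p$. The first bound now follows from~\eqref{eq:dim}.

For disjoint sets $F$ and $F'$ of colors, define a set $S(F,F')$ by deciding on
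the points from earliest to latest. Include $v$ if $\phi(v)\in F$, and exclude it
if $\phi(v)\in F'$. In the remaining case, include $v$ exactly when more than $s$
points of $N(v)$ have been included. There are at most $(p+1)^{2m}$ choices with
$|F|,|F'|\le m$. By Lemma~\ref{lem:two}, it suffices to show that every
incomparable pair $(x,y)$ is served by one of the resulting sets.

First, $U(x)$ is $(h-1)$-accessible from $x$. To see this, let $z\in U(x)$, follow
a covering chain in $C(z)$ from $x$ to $z$, and list the points that are earlier
than all those visited before them. The listed points belong to $U(x)$ and form a
directed path from $x$ to $z$. Dually, $D(y)$ is $(h-1)$-accessible from $y$.

Write $A=A(x,y)$ and $B=B(x,y)$, and let
\begin{align*}
F&=\{\phi(z):z\in A\text{ and }|N(z)\cap U(x)|\le s\},\\
F'&=\{\phi(z):z\in B\text{ and }|N(z)\cap D(y)|\le s\}.
\end{align*}
Lemma~\ref{lem:binomial} gives $|F|,|F'|\le m$. By Lemma~\ref{lem:colors}, no
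color of $F'$ appears on $A$ and no color of $F$ appears on $B$. In particular,
$F$ and $F'$ are disjoint.

We check by induction along $\prec$ that $S(F,F')$ includes the points of $A$ and
excludes those of $B$. Only points $z$ with $\phi(z)\notin F\cup F'$ need
attention. If such a point $z$ is in $A$, then more than $s$ points $w\in N(z)$
lie in $U(x)$. They are in $A$, because $y\in C(z)\subseteq C(w)$. So they have
been included, and $z$ is included too. Dually, if $z$ is in $B$, then more than
$s$ points of $N(z)$ lie in $B$ and have been excluded. At most $t-s-1\le s$
points of $N(z)$ have then been included, so $z$ is excluded.
\end{proof}

\section{Questions and Problems}\label{sec:questions}

For fixed odd $t\ge3$, Theorems~\ref{thm:JMOW} and~\ref{thm:sharper} determine
$\log d(t,h)$ up to a factor of order $\log h$. For even $t$, the two exponents of
$h$ differ by one. The bound $d(2,h)\le12$ of Seweryn~\cite{Seweryn} suggests that
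the smaller exponent is the right one.

\begin{question}
Is $\log d(t,h)=\Theta(h^{\lfloor(t-1)/2\rfloor})$ for every fixed $t\ge3$?
\end{question}

Lemmas~\ref{lem:two} and~\ref{lem:colors} hold for any cover graph with any order
on its vertices. Tree-width serves only to keep the sets $W_k(v)$ small. A more
general argument would presumably have to replace the components $C(v)$ by
something more local.

\begin{question}
Is there an equally direct construction of the linear extensions for posets of
bounded height whose cover graphs lie in a class of bounded expansion?
\end{question}

\end{document}
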